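\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sums of two $\{3,5,7\}$-units without Thue-Mahler solvers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Bennett and Billerey which lists the perfect powers that are sums of two $\{3,5,7\}$-units. Squares and cubes are quoted from the literature. For all larger prime exponents, where the difficulty lies, our argument can be checked by hand, given tables of newforms of level at most $630$. It uses no Thue or Thue-Mahler solver and no lower bound for linear forms in logarithms.
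\end{abstract}

\maketitle

\section{Introduction}

Let $S=\{3,5,7\}$, and call an integer an \emph{$S$-unit} if it has no prime factor outside $S$. We are concerned with the equation
\begin{equation}\label{enn}
x+y=z^n
\end{equation}
in $S$-units $x,y$ and integers $z\neq0$ and $n\ge2$. A solution is \emph{primitive} if $\gcd(x,y)$ is $n$th-power free.

The case $n=2$ was settled by de Weger \cite{Weg}. Both it and the case $n=3$ amount to a search through tables of elliptic curves; see \cite{BB} and von K\"anel and Matschke \cite{KM}. Bennett and Billerey \cite{BB} solved (\ref{enn}) for every $n$. For $n=5$, they solve about a hundred quintic Thue-Mahler equations by machine. For $n\ge7$, they compute newforms of level up to $19845$, run a series of sieves and call a Thue solver. They also rely on the work of Bennett, Gy\H{o}ry, Mignotte and Pint\'er \cite{BGMP} on binomial Thue equations. Some cases involving only two of the primes are covered as well by later work of Cazorla Garc\'{\i}a \cite{Caz}, but we know of no second proof of the whole theorem.

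Our purpose is to do without these computations and without \cite{BGMP}. Three observations make this possible. First, the signs of the multiplicative reduction of one Frey-Hellegouarch curve determine the shape of a solution and the parities of its exponents. Second, the newforms of large level which matter have prescribed local types. They lie in spaces of dimension at most six, which can be analysed by counting quaternions of small norm. Third, the surviving equations with $n=5$ or $7$ yield either to Skolem's $p$-adic method or to a classical irrationality measure.

Several ideas are borrowed. From \cite{BB} we take the three Frey-Hellegouarch curves, the use of a square term to lower the level, and the key remark that, since $z$ is even, signature $(n,n,3)$ gives a congruence at $2$. The comparison of traces modulo $4$ and the sieve at primes $q\equiv1\pmod n$ go back to Kraus (see \cite{Kra}). The use of inertia to discard newforms appears in \cite{BS}. The quaternionic calculation is that of Brandt and Eichler (see \cite{Piz}), and the $p$-adic method is from \cite{Sko}. We offer nothing new for $n=2$ and $n=3$, and have not repeated the searches for those two exponents.

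Section \ref{s:not} fixes notation and recalls the general theorems we need. In Section \ref{s:frey} we examine the three curves in turn. Section \ref{s:23} records the known squares and cubes, and Section \ref{s:gen} contains the main theorem and its proof.

\section{Notation}\label{s:not}

Let $n\ge5$ be prime. Divide a solution of (\ref{enn}) by $\gcd(x,y)$ to get coprime $x',y'$. Their sum is even, hence divisible by $2^n$. For a suitable sign, $(u,v)=\pm(x',-y')$ is therefore a pair of distinct coprime $S$-units with
\begin{equation}\label{uv}
u\equiv v\equiv1\pmod 4,\qquad n\mid\ord_q(u-v)\ \text{ for all primes } q\notin S.
\end{equation}
Both $u$ and $v$ are products of powers of $-3$, $5$ and $-7$, and $2^n\mid u-v$. We put $r=u/v$ and write $\alpha,\beta,\gamma$ for the exponents of $3,5,7$ in $uv(u-v)$. By $\ind$ we mean the discrete logarithm, to the base $2$ modulo $11,19,29,37$ and to the base $3$ modulo $31,43$.

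Newforms $f=\sum c_mq^m$ have weight $2$ and trivial character. Data on those of level at most $630$ are found in \cite{Cre,LMFDB}. Let $E/\Q$ be an elliptic curve of conductor $N$ and minimal discriminant $\Delta$, with $n^2\nmid N$ and $E[n]$ irreducible. Let $N_0$ be the result of removing from $N$ the primes $p\,\|\,N$ with $n\mid\ord_p\Delta$. By modularity \cite{BCDT} and level lowering \cite{Rib}, $E[n]$ arises from a newform $f$ of level $N_0$, modulo a prime $\mathfrak N\mid n$. We write $E\sim_nf$. Then
\begin{equation}\label{cong}
c_p\equiv a_p(E)\ \text{ if } p\nmid N,\qquad c_p\equiv(p+1)a_p(E)\ \text{ if } p\mid N/N_0 \pmod{\mathfrak N}.
\end{equation}
This holds for $p\ne n$, and also for $p=n$ when $f$ is rational \cite{KO}. Comparing the local representations gives
\begin{equation}\label{sign}
c_p=a_p(E)\qquad\text{if } p\,\|\,N_0 \text{ and } p\le7,
\end{equation}
since $n\nmid p+1$. If $3\mid N/N_0$, level raising \cite{Rib2} lets us take $f$ of level $3N_0$ instead, with $c_3=a_3(E)$.

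For irreducibility we use the classification of rational isogenies \cite{Maz,Ken,BK}. It shows that $E[n]$ is irreducible in each of the following cases:
\begin{itemize}
\item $E$ has full rational $2$-torsion;
\item $n\ge7$, $E$ has a rational point of order $2$, and $j(E)\notin\Z$;
\item $E$ has a rational point of order $3$, unless the denominator of $j(E)$ is $2^k$, with $n=5$ and $k\in\{1,3,5,15\}$ or with $n=7$ and $k\in\{1,3,7,21\}$.
\end{itemize}

\section{Frey-Hellegouarch curves and modular forms}\label{s:frey}

Throughout this section, $(u,v)$ satisfies (\ref{uv}).

\subsection{Signature $(n,n,n)$}
The curve
\[
E_1(u,v)\;:\;Y^2=X(X-u)(X-v)
\]
is semistable, with $\Delta=2^{-8}\big(uv(u-v)\big)^2$. We have $a_2=1$ if $u\equiv1\pmod8$, and $a_2=-1$ otherwise. At an odd prime $p$ dividing $u$, $v$ or $u-v$, the sign $a_p$ is $(\frac{-v}p)$, $(\frac{-u}p)$ or $(\frac vp)$ respectively. The level $N_0$ is an even divisor of $210$, so $E_1$ arises from one of the following nine newforms. Each of the last eight belongs to the curve $F=E_1(u_1,v_1)$ indicated.
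\[
\begin{array}{|c|c|rrrr|}\hline
N_0&(u_1,v_1)&c_2&c_3&c_5&c_7\\\hline
14&&-1&-2&0&1\\
30&(-27,5)&-1&1&-1&-4\\
42&(81,49)&1&-1&-2&-1\\
70&(25,-7)&1&0&-1&-1\\
210a&(-135,-7)&1&1&-1&1\\
210b&(1029,5)&-1&1&1&1\\
210c&(-15,49)&1&-1&1&1\\
210d&(-3,-35)&-1&-1&-1&-1\\
210e&(81,-175)&1&1&1&-1\\\hline
\end{array}
\]

\begin{proposition}\label{fam}
Up to interchanging $u$ and $v$, we are in one of the cases below. Every exponent not stated to be zero is prime to $n$. In cases I--VIII, $u-v=z^n$ for an even integer $z$.
\[
\begin{array}{|c|c|l|c|}\hline
&(u,v)&&F\\\hline
\mathrm{I}&((-3)^\alpha5^\beta,\,(-7)^\gamma)&\alpha,\beta,\gamma\text{ odd}&210a\\
\mathrm{II}&((-3)^\alpha(-7)^\gamma,\,5^\beta)&\alpha,\beta,\gamma\text{ odd}&210b\\
\mathrm{III}&((-3)^\alpha,\,5^\beta(-7)^\gamma)&\alpha,\beta,\gamma\text{ odd}&210d\\
\mathrm{IV}&((-3)^\alpha,\,5^\beta)&\alpha,\beta\text{ odd},\ \gamma=0&30\\
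\mathrm{V}&(3^\alpha,\,5^\beta(-7)^\gamma)&\alpha,\beta\text{ even},\ \gamma\text{ odd}&210e\\
\mathrm{VI}&((-3)^\alpha5^\beta,\,7^\gamma)&\alpha,\beta\text{ odd},\ \gamma\text{ even}&210c\\
\mathrm{VII}&(5^\beta,\,(-7)^\gamma)&\beta\text{ even},\ \gamma\text{ odd},\ \alpha=0&70\\
\mathrm{VIII}&(3^\alpha,\,7^\gamma)&\alpha,\gamma\text{ even},\ \beta=0&42\\
\mathrm{IX}&\text{squares}&3\mid u,\ 7\mid u-v&210c\\
\mathrm{X}&\text{squares}&7\mid u,\ 3\mid u-v&210e\\\hline
\end{array}
\]
\end{proposition}

\begin{proof}
For $p\in S$ with $p\nmid N_0$, the first table shows that $c_p\pm(p+1)$ has no prime factor exceeding $3$. By (\ref{cong}), no prime of $S$ is removed from the level. Hence the nonzero exponents are prime to $n$, and by (\ref{sign}) the signs of $E_1$ match a row of that table.

Let $u_0,v_0$ be the signed squarefree parts of $u,v$. Since $u_0\equiv v_0\pmod8$, we have $u_0v_0\in\{1,-7,-15,105\}$. If $p\in S$ divides $u-v$, then $u_0v_0$ is a nonzero square modulo $p$, which forces $u_0=v_0=1$. Up to order there are eight pairs $(u_0,v_0)$, and we compare their signs $(a_2,a_3,a_5,a_7)$ with the table.

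The pairs $(-15,-7)$, $(21,5)$ and $(-3,-35)$ give I, II and III. The pair $(105,1)$ has signs $(+,-,+,-)$, which do not occur. For $(-3,5)$ the signs begin $(-,+,-)$, so the level is $30$ and we have IV. For $(-15,1)$ they begin $(+,-,+)$, so $a_7=1$ and $7\mid v$, which is VI.

For $(-7,1)$ we have $a_2=1$ and $a_7=-1$. The sign at $3$ is $-1$ if $3\mid u$ and $1$ if $3\mid v$, and the opposite holds at $5$. The rows $70$ and $210e$ give VII and V, while the row $42$ gives $v=1$.

For $(1,1)$, the signs at $2$ and $5$ can only be $1$, and the sign at $3$ or $7$ is $-1$ precisely when that prime divides $uv$. The rows $210c$ and $210e$ give IX and X. The row $42$ gives VIII or, up to order, $v=1$.

Finally, $v=1$ at level $42$ would make $z^n+1$ a $\{3,7\}$-unit with $|z|\ge2$. But by Zsigmondy's theorem it has a prime factor congruent to $1$ modulo $n$.
\end{proof}

\begin{lemma}\label{res}
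The residue of $r$ modulo $q$ is one of those listed, in the left table if $n\ge7$ and in the right table if $n=5$.
{\small\[
\begin{array}{|c|c|r|l|}\hline
&q&a_q(F)&r\\\hline
\mathrm{IV}&7&-4&3\\
\mathrm{I}&19&-4&3,14\\
\mathrm{II}&19&8&12\\
\mathrm{III}&19&0&2,10,18\\
\mathrm{I}&29&-6&11,12,18,19\\
\mathrm{V}&29&-2&5,6,7,16,20,23,24,25\\
\mathrm{I}&37&2&14,18,19,20,24\\
\mathrm{II}&37&-10&6,32\\\hline
\end{array}\ \
\begin{array}{|c|c|r|l|}\hline
&q&a_q(F)&r\\\hline
\mathrm{I,II}&11&0&2,6,10\\
\mathrm{III}&11&-4&7\\
\mathrm{VI}&11&4&8\\
\mathrm{VII,IX}&11&4&5,9\\
\mathrm{VIII,X}&11&-4&3,4\\
\mathrm{II}&31&-4&3,11,15,26\\
\mathrm{IX}&31&-8&1,4,5,8,25\\\hline
\end{array}
\]}
\end{lemma}

\begin{proof}
In each case the symbols $(\frac rq)$ and $(\frac vq)$ are known. The residue $r\equiv1$ requires $(\frac rq)=1$ and $a_q(F)\equiv(\frac vq)(q+1)\pmod n$. This happens only for IX with $q=31$.

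Otherwise $E_1$ has good reduction at $q$. Both $E_1$ and $F$ have full $2$-torsion, so $a_q(E_1)\equiv a_q(F)\pmod{4n}$. By Hasse's bound the traces are equal. This is clear if $q<n^2$, and for $q=31$ both lie in $\{0,\pm4,\pm8\}$. The tables list the residues of the correct quadratic character for which
\[
-\Big(\frac vq\Big)\sum_{X\bmod q}\Big(\frac{X(X-1)(X-r)}q\Big)=a_q(F).
\]
The substitutions $r\mapsto1-r$ and $r\mapsto1/r$ multiply the sum by $(\frac{-1}q)$ and $(\frac rq)$, so at most seven sums are needed for each $q$.
\end{proof}

\subsection{Signature $(n,n,2)$}

\begin{proposition}\label{nn2}
If $n\ge7$, we are in case I, II, IV or V. In case V, $4\mid\alpha$.
\end{proposition}

\begin{proof}
Suppose that $\{u,v\}=\{U^2,v'\}$ with $U\equiv1\pmod4$, and consider, as in \cite{BS},
\[
E_2\;:\;Y^2=X\Big(X^2+UX+\frac{U^2-v'}4\Big).
\]
This curve is semistable, with $\Delta=2^{-12}v'(u-v)^2$. Its level $N_0$ is twice the product of the primes of $S$ dividing $v'(u-v)$. At a prime $p\mid u-v$, the reduction is split if and only if $U$ is a square in $\Q_p$. At a prime $p\mid U$, the reduction has the form $Y^2=X^3+kX$. Thus $a_p=0$ if $p=3$ or $7$, and $a_p\in\{\pm2,\pm4\}$ if $p=5$.

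In VI, VIII and X we take $7\mid U$. The level must be $30$, where $c_7=-4$, contradicting (\ref{cong}). In VII we have $5\mid U$ and level $14$, where $c_5=0$, again a contradiction. In IX we take $3\mid U$. Level $14$ is excluded by $c_3=-2$. At level $70$, $U$ is a power of $-3$, so $a_7=1\ne c_7$. In V we have $U=(-3)^{\alpha/2}$ and level $70$. As $c_2=1$, we get $U\equiv1\pmod 8$, so $4\mid\alpha$.

In III we use
\[
Y^2=X\Big(X^2+X+\frac{1-r^{-1}}4\Big).
\]
Since $\alpha$ is odd, the conductor has exponent $2$ at $3$, and $N_0=630$. The signs are $a_2=1$ and $a_p=(\frac{-2}p)=-1$ for $p=5,7$. Just one of the ten newforms of level $630$ has these signs. It belongs to $Y^2=X(X^2-1431X-55296)$ and has $c_{19}=6$. However, each of $r\equiv2,10,18\pmod{19}$ gives $a_{19}=-2$.
\end{proof}

\subsection{Signature $(n,n,3)$}
In cases I, II, IV, V and VI we take $t=r$ or $1/r$ and put
\[
E_3(t)\;:\;Y^2+3XY+tY=X^3,
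\]
of discriminant $27t^3(1-t)$. Tate's algorithm (compare \cite{BVY}) gives the following.
\begin{itemize}
\item At $p\mid u-v$ the reduction is multiplicative, with $\ord_p\Delta=\ord_p(u-v)$. It is nonsplit at $2$.
\item At $p=5$ or $7$ with $\ord_pt>0$, it is split multiplicative, with $\ord_p\Delta=3\ord_pt$.
\item At $p=5$ or $7$ with $\ord_pt<0$, it is good if $3\mid\ord_pt$. Otherwise it is additive, and the image of inertia has order $3$.
\item At $3$ it is split multiplicative if $\ord_3t\ge4$, and good if $\ord_3t=3$. The conductor exponent is $4$ if $\ord_3t=1$. It is $5$ if $\ord_3t=-1$, and the image of inertia then has order $12$.
\end{itemize}

Whenever we use this curve, it has an odd multiplicative prime, except possibly in case IV with $\alpha\le3$ and $n\ge7$. So $E_3[n]$ is irreducible unless $n=7$ and $3^\alpha+5^\beta\in\{2^7,2^{21}\}$ with $\alpha\in\{1,3\}$, that is, unless $(u,v)=(-3,125)$. Apart from this pair, if $n$ does not divide the denominator of $t$, then $E_3\sim_nf$ for a newform of odd level with
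\begin{equation}\label{key}
c_2\equiv-3\pmod{\mathfrak N}.
\end{equation}
At an additive prime $p$, the form $f$ is not a twist of Steinberg, because inertia acts on $E_3[n]$ through a group of order $3$ or $12$. Its own image of inertia is thus finite, and the primes dividing its order divide $p(p^2-1)$. This image injects modulo $\mathfrak N$, so it also has order $3$ or $12$, respectively.

To find $c_2$, we use the quaternion algebra $B$ ramified at $3$ and $\infty$. Let $\delta=\sqrt{-3}$ and $\omega=(-1+\delta)/2$. Then $B$ has the maximal order
\[
\mathcal O=\Z[\omega]\oplus\Z[\omega]i,\qquad i^2=-1,\quad i\xi=\bar\xi i,
\]
of class number one. The element $\xi+\eta i$ has trace $\xi+\bar\xi$ and norm $\xi\bar\xi+\eta\bar\eta$. For $3\nmid m$, let $R_m$ be the set of elements of $\mathcal O\setminus2\mathcal O$ of norm $m$ or $3m$, up to sign. Modulo scalars, $R_1$ is a group of order $12$.

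Let $W=W_3\otimes W_5\otimes W_7$, where $W_3$ is an irreducible representation of $B_3^\times/\Q_3^\times$ and $W_5,W_7$ are representations of $\mathrm{PGL}_2(\F_5)$, $\mathrm{PGL}_2(\F_7)$. The automorphic forms on $B^\times$ with coefficients in $W$ make up the space $M(W)=W^{R_1}$. By the Jacquet-Langlands correspondence \cite{JL}, a newform unramified outside $S$ occurs in $M(W)$ if its component at $3$ corresponds to $W_3$ and its components at $5$ and $7$ contain constituents of $W_5$ and $W_7$. Let $T$ be the Hecke operator at $2$. The traces of $1$, $T$, $T^2-3$ and $T^3-5T$ on $M(W)$ are
\begin{equation}\label{trace}
\frac1{12}\sum_{g\in R_m}\tr(g\mid W),\qquad m=1,2,4,8.
\end{equation}

For $p=5,7$, we take $W_p$ trivial if the reduction is good. If it is multiplicative, we take the permutation representation $P_p$ on $\mathbb P^1(\F_p)$. If it is additive, we take the representation attached to a cubic character, which is cuspidal for $p=5$ (call it $\sigma$) and principal series for $p=7$ (call it $\pi$). The following table counts the elements $g$ of $R_m$ according to the field $\Q(g)$, and gives the standard character values.
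{\small\[
\begin{array}{|c|cccccccc|}\hline
&\Q&\sqrt{-3}&\sqrt{-3}&\sqrt{-1}&\sqrt{-6}&\sqrt{-7}&\sqrt{-15}&\sqrt{-39}\\
&&\tr g\ne0&\tr g=0&&&&&\\\hline
R_1&1&4&4&3&0&0&0&0\\
R_2&0&0&0&6&6&12&12&0\\
R_4&0&12&6&6&0&12&12&24\\\hline
P_5&6&0&0&2&2&0&1&2\\
\sigma&4&1&-2&0&0&1&-1&0\\
P_7&8&2&2&0&2&1&0&0\\
\pi&8&-1&2&0&2&1&0&0\\\hline
\end{array}
\]}

\begin{proposition}\label{nn3}
In cases I, II, IV, V and VI, if $n\nmid v$ then $\alpha\le3$.
\end{proposition}

\begin{proof}
Suppose that $\alpha\ge4$. Raising the level if necessary, we have $E_3(r)\sim_nf$ with $3$ exactly dividing the level and $c_3=1$. Thus $W_3$ is trivial. If there is no additive prime, the level is $15$ or $21$, and $c_2=-1$. Otherwise (\ref{trace}) gives
\[
\begin{array}{|c|ccccc|}\hline
W&\sigma&\pi&\sigma\otimes\pi&\sigma\otimes P_7&P_5\otimes\pi\\\hline
\dim M(W)&0&1&1&2&4\\
\tr T&0&2&1&1&2\\
\tr T^2&0&4&1&7&12\\\hline
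\end{array}
\]
On $M(\sigma\otimes P_7)$ the characteristic polynomial is $X^2-X-3$, whose value at $-3$ is $9$. The space $M(P_5\otimes\pi)$ contains two old copies of $M(\pi)$, so its new eigenvalues are $0$ and $-2$. Hence (\ref{key}) can hold only if $W=\pi$ and $n=5$. But if $n=5$, the hypothesis puts us in case I or VI, where $W_5=P_5$.
\end{proof}

\begin{lemma}\label{1215}
Let $f$ be a newform of level $3^5\cdot5$ whose image of inertia at $3$ has order $12$. Then (\ref{key}) fails for $n\ge11$.
\end{lemma}

\begin{proof}
The conductor exponent is odd, so $W_3$ is attached to a character $\psi$ of conductor exponent $4$ of a ramified quadratic extension $L/\Q_3$ (see \cite{BH}). For $L=\Q_3(\sqrt3)$, such a character has order $9$ on the principal units, contrary to the hypothesis. Hence $L=\Q_3(\delta)$. Here $\psi$ is trivial on $\Q_3^\times(1+9\Z_3[\omega])$, the value $\psi(1-3\delta)$ is a primitive cube root of unity, and $s=\psi(\delta)=\pm1$. The representation $W_3$ is induced from the character $\xi+\eta i\mapsto\psi(\xi)$ of the subgroup
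\[
H=\{\xi+\eta i:\ \eta\in3\xi\,\Z_3[\omega]\},
\]
which has index $12$.

Let $\chi$ be the character of $W_3$, and let $g$ have trace $e$ and norm $m$. If a conjugate of $g$ lies in $H$, then the prime-to-$3$ part of $m$ is $1$ modulo $3$; if also $3\nmid m$, then $e^2-4m\equiv0$ or $-3\pmod9$. For all other $g$, we have $\chi(g)=0$. If $g\in L$ has odd valuation, only the cosets of $1$ and $i$ contribute, and $\chi(g)=\psi(g)+\psi(g)^{-1}$.

Let $w$ be the Atkin-Lehner involution at $5$ on $M=M(W_3\otimes P_5)$. The traces of $w$ times the four operators in (\ref{trace}) are $\frac1{12}\sum\chi(g)$, summed over those $g\in R_{5m}$ with $5\mid\tr g$. In all eight sums, the only nonscalar elements that contribute are the following.
\[
\begin{array}{|c|ccccc|}\hline
(|e|,m)&(3,12)&(0,30)&(0,120)&(15,120)&(5,40)\\\hline
\text{number}&24&12&24&72&12\\
\chi&\chi_1&2s&2s&\chi_2&-6\\\hline
\end{array}
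\]
In the last column, all twelve cosets contribute a primitive cube root of unity. Up to conjugacy and $\Q_3^\times(1+9\Z_3[\omega])$, the elements of the first and fourth columns are $\delta\omega(1-3\delta)$ and $\delta\omega^2(1-3\delta)$. According to the value of $\psi(\omega)$, we thus have
\[
(\chi_1,\chi_2)=(-s,-s),\quad(-s,2s)\quad\text{or}\quad(2s,-s).
\]

It follows that $\dim M=6$, that $T,T^3,w,wT^2$ have trace zero, and that
\[
\tr T^2=18+4\chi_1,\qquad\tr wT=2s,\qquad\tr wT^3=14s+6\chi_2-6.
\]
The eigenspace $w=s$ has dimension $3$. On it, $T,T^2,T^3$ have traces $1$, $9+2\chi_1$ and $7-3s+3s\chi_2$. On the other eigenspace the eigenvalues of $T$ change sign. By Newton's identities, $\pm c_2$ is a root of one of
\begin{gather*}
(X-1)(X^2-3),\quad X(X^2-X-3),\quad(X-1)(X^2-6),\\
X^3-X^2-5X+3,\quad X(X^2-X-5),\quad X(X^2-X-2).
\end{gather*}
Their values at $\pm3$ have no prime factor exceeding $7$.
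\end{proof}

\section{The cases $n=2$ and $n=3$}\label{s:23}

We quote the primitive solutions with $x>|y|>0$ for these two exponents. For $n=2$, de Weger \cite[Theorem 7.2]{Weg} lists all solutions in $\{2,3,5,7\}$-units. Those with $xy$ odd are
\begin{equation}\label{sq}
\begin{array}{l}
(3,1),(5,-1),(7,-3),(9,-5),(9,7),(15,1),(21,-5),(21,15),\\
(25,-21),(25,-9),(35,1),(49,-45),(49,15),(63,1),(105,-5),\\
(135,-35),(147,-3),(175,21),(175,81),(189,-125),(189,7),\\
(343,-243),(405,-5),(625,-49),(675,1),(729,-245),(1029,-5),\\
(3375,2401),(3969,-125),(9375,1029),(15625,-1701),\\
(59535,1),(688905,-5),(4782969,4375).
\end{array}
\end{equation}

For $n=3$, the curve $E_3(t)$ with $t=x/(x+y)$ has good reduction outside $S$. Its conductor divides $3^55^27^2=297675$, and its $j$-invariant $27(9-8t)^3/(t^3(1-t))$ leaves at most four values of $t$. All such curves are in Cremona's tables \cite{Cre}, and were determined independently in \cite{KM}. Reading off $t$, as recorded in \cite[\S6]{BB}, gives
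\begin{equation}\label{cu}
\begin{array}{l}
(5,3),(7,1),(9,-1),(15,-7),(35,-27),(49,15),(63,1),(189,-125),\\
(225,-9),(441,-225),(1225,-225),(1875,-147),(3969,-1225).
\end{array}
\end{equation}
Neither list is used in treating the prime exponents $n\ge5$.

\section{The general equation}\label{s:gen}

\begin{theorem}[Bennett and Billerey]\label{main}
The primitive solutions of (\ref{enn}) with $x>|y|>0$ are given by exactly $56$ pairs $(x,y)$. They are the pairs in (\ref{sq}) and (\ref{cu}), together with
\[
\begin{array}{ll}
n=4:&(1323,-27),\ (10125,-125);\\
n=5:&(25,7),\ (27,5),\ (35,-3),\ (81,-49),\ (375,-343),\\
&(540225,-2401),\ (24310125,-10125);\\
n=6:&(50625,-3969);\\
n=7:&(125,3),\ (135,-7).
\end{array}
\]
\end{theorem}

We will deduce this from the following statement.

\begin{theorem}\label{prime}
Let $n\ge5$ be prime and let $(u,v)$ satisfy (\ref{uv}). Up to order, either $n=7$ and $(u,v)=(-3,125)$ or $(-135,-7)$, or $n=5$ and $(u,v)$ is one of
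\begin{gather*}
(-375,-343),\ (1029,5),\ (-3,-35),\ (-27,5),\\
(25,-7),\ (81,49),\ (225,1),\ (2401,1).
\end{gather*}
\end{theorem}

Indeed, for a given $n$, primitive solutions correspond to coprime pairs $(x',y')$ for which the prime-to-$105$ part of $x'+y'$ is an $n$th power. One multiplies the pair by the unique positive $n$th-power free $S$-unit that makes its sum an $n$th power. For prime $n$, these pairs are supplied by Section \ref{s:23} and Theorem \ref{prime}. A pair for a composite $n$ is also a pair for each prime factor of $n$. On inspecting the lists, the only further primitive pairs come from $49-1=3\cdot2^4$, $81-1=5\cdot2^4$ and $625-49=9\cdot2^6$.

The proof of Theorem \ref{prime} requires two lemmas on binomial equations.

\begin{lemma}\label{pade}
Let $(n,b,d)$ be $(7,128,1)$, $(5,1024,4)$, $(5,1120,1)$ or $(5,12000,1)$. If $X$ and $dZ$ are positive integers with $(b+n)X^n-bZ^n=n$, then $X=1$.
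\end{lemma}

\begin{proof}
We use a theorem proved by Baker \cite{Bak} with the hypergeometric method. Let $n\ge3$ be prime and $\mu=n^{1/(n-1)}$. Let $a,b$ be positive integers with $7a/8\le b<a$, $a\equiv b\pmod n$ and $\Lambda=4b(a-b)^{-2}\mu^{-1}>1$. Define $\kappa$ by $\Lambda^{\kappa-1}=2\mu(a+b)$. Then $\theta=(a/b)^{1/n}$ satisfies
\[
|\theta-p/q|>2^{-\kappa-2}(a+b)^{-1}q^{-\kappa}
\]
for all integers $p$ and $q>0$. With $a=b+n$, we find $\kappa<4.3$ for $n=7$, and $\kappa<3$ for $n=5$.

Suppose that $X>1$. Then $Z>X$, so
\[
1+\frac1{dX}\le\frac ZX<\theta<1+\frac1b,
\]
and $X>b/d\ge128$. The equation also gives $\theta-Z/X<1/(bX^n)$. By Baker's inequality, $X^{n-\kappa}<9(2d)^\kappa$. Thus $X<68$, a contradiction.
\end{proof}

\begin{lemma}\label{skolem}
Let $z\in\Z$, and let $a,b,c$ be nonnegative integers.
\begin{enumerate}
\item[(i)] If $5\nmid a$ and $z^5-3^a=\pm5^b7^c$, then $a\le4$. For given $a$ and $b$, there is at most one such $z$ in each class modulo $3$.
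\item[(ii)] If $c\equiv\pm1\pmod5$ and $z^5-7^c=\pm5^b$, then $c=1$ and $z=2$.
\item[(iii)] If $5\nmid c$ and $z^5-7^c=\pm3\cdot5^b$, then $c\le4$. If $c=3$, then $z=-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\Q(\vartheta)$ with $\vartheta^5=p$, where $p=3$ in (i) and $p=7$ otherwise. For $g\in K^\times$ prime to $p$, let $\ell(g)\in\Q_p^4$ be the vector of coefficients of $\vartheta,\dots,\vartheta^4$ in the $p$-adic logarithm of $g$. The homomorphism $\ell$ kills rational numbers.

Each of $2,3,7$ has exactly one prime of degree one above it, since taking fifth powers is bijective modulo these primes. No other prime above them can divide a binomial $X+Y\vartheta^k$ with $X,Y$ coprime and $1\le k\le4$. Away from $5$, the factorizations used below can therefore be read off from the norms $X^5+p^kY^5$.

(i) Here $5$ is totally ramified. Let $\Gamma$ be the group of elements that are units away from the prime above $5$ and the prime of norm $7$. It has rank $4$ and contains $5$, so $\ell(\Gamma)$ spans a space of dimension at most $3$. It contains
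\[
g_1=2-\vartheta^3,\qquad g_2=2-\vartheta^4,\qquad g_3=(1+\vartheta)/(1-\vartheta)^2,
\]
of norms $5$, $-49$ and $1$. The logarithmic series gives, modulo $9$,
\[
\ell(g_1)\equiv(3,0,4,1),\quad\ell(g_2)\equiv(0,3,3,4),\quad\ell(g_3)\equiv(-1,-1,4,-1).
\]
These vectors are independent modulo $3$. Hence $\ell(\Gamma)$ is annihilated by a linear form $\lambda\equiv(1,-1,3,3)\pmod9$.

Write $a=5m+k$ with $1\le k\le4$. Then $z-3^m\vartheta^k\in\Gamma$, so $h=-3^m/z$ is a zero of
\[
\Phi_k(h)=\lambda\big(\ell(1+h\vartheta^k)\big)=\lambda_kh+\cdots.
\]
The term of degree $j$ has valuation at least $jm+\lfloor jk/5\rfloor-\ord_3j$. If $m\ge1$ and $j\ge2$, this exceeds the valuation of $\lambda_kh$. So $m=0$.

Now let $z\equiv z_0\pmod3$ be distinct solutions with the same $a$ and $b$, and put $g=(z-\vartheta^a)/(z_0-\vartheta^a)$. This is a unit away from the prime of norm $7$. So $\log g$ lies in the $\Q_3$-span of the logarithms of $g_1^5/5$, $g_2$ and $g_3$. These lie in $\Z_3[\vartheta]$ and are independent modulo $3$. Their constant terms are one fifth of the logarithms of their norms, and so are divisible by $3$. Every element of $\Z_3[\vartheta]$ in their span therefore has constant term divisible by $3$. But
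\[
\frac{\log g}{z-z_0}\equiv\frac1{z_0-\vartheta^a}\pmod3,
\]
which has constant term $1/z_0\not\equiv0$.

(ii), (iii) Now $7$ is a fifth power in $\Q_5$, so there are two primes above $5$. Let $\Gamma$ be the group of elements that are units away from them. Again it has rank $4$ and contains $5$. It also contains
\[
2-\vartheta,\qquad(1+\vartheta^2)^3/(1+\vartheta),\qquad(2+\vartheta^3)^4/(2+\vartheta^2).
\]
Modulo $7$ we have $\ell(1+h\vartheta)\equiv(h,\,h^7-h^2/2,\,h^3/3,\,-h^4/4)$, and the three elements map to the independent vectors
\[
(3,2,2,-1),\qquad(-1,-1,2,4),\qquad(0,3,2,1).
\]
Thus $\lambda\equiv(1,0,1,5)\pmod7$, and the power series $\Phi_k$ on $\Z_7$ satisfy
\[
\Phi_1\equiv h+5h^3+4h^4,\qquad\Phi_3\equiv h,\qquad\Phi_4\equiv5h\pmod7.
\]
Write $c=5m+k$ and $h=-7^m/z\neq0$.

In (ii), $\Phi_k(h)=0$. By Hensel's lemma, $\Phi_4$ vanishes only at $0$. The reduction of $\Phi_1$ has just two roots in $\F_7$, namely $0$ and $3$, and both are simple. So the only zeros of $\Phi_1$ are $0$ and $-1/2$.

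In (iii), $z-7^m\vartheta^k\in(2+\vartheta^3)\Gamma$, so $\Phi_k(h)=\Phi_3(1/2)\not\equiv0\pmod7$. This forces $m=0$. If $k=3$, then $h=1/2$, because $\Phi_3$ is injective.
\end{proof}

We now prove Theorem \ref{prime} by going through the cases of Proposition \ref{fam}. Lemma \ref{res} will be used without further mention.

\subsection{The case $n\ge7$}
By Proposition \ref{nn2}, only I, II, IV and V need attention. Note that
\[
-3\equiv5^3,\quad-7\equiv5^2\pmod{16},\qquad3^6\equiv5^6\equiv1-7\pmod{49}.
\]

\subsubsection{Case IV}
Suppose that $(u,v)\ne(-3,125)$. By Proposition \ref{nn3}, $\alpha\in\{1,3\}$. If $\alpha=3$, then $E_3(r)$ arises at a level dividing $25$, where there are no newforms. If $\alpha=1$, then $r\equiv3\pmod7$ gives $3\mid\beta$. The level is then $81$, where $c_2^2=3$, contradicting (\ref{key}).

\subsubsection{Case II}
Again $\alpha\in\{1,3\}$. Modulo $19$, we have $\ind r=4\alpha-16\beta+15\gamma\equiv15\pmod{18}$, so $\alpha\equiv\beta\pmod3$. If $\alpha=3$, then $E_3(r)$ arises at level $7$, which is impossible.

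So $\alpha=1$ and $\beta\equiv1\pmod3$. From $u\equiv v\pmod{16}$ we also get $\beta\equiv1\pmod4$. Modulo $37$, the index $\ind r=8-23\beta+14\gamma$ is $27$ or $5$ modulo $36$. It is $3$ modulo $4$, hence equal to $27$, and so $3\mid\gamma$.

If $n=7$, then $49\mid u$ makes $5^\beta$ a seventh power modulo $49$. Hence $7\mid\beta$, which is excluded. If $n\ge11$, then $E_3(1/r)$ arises at level $3^5\cdot5$, contrary to Lemma \ref{1215}.

\subsubsection{Cases I and V with $n\ge11$}\label{ss:245}
Propositions \ref{nn2} and \ref{nn3} exclude V and leave $\alpha\in\{1,3\}$ in I. If $\alpha=3$, then $E_3(r)$ must arise at level $245$. There $c_2$ is a root of one of
\[
X,\quad X+2,\quad X^2+X-4,\quad X^2-2,\quad X^2-2X-1.
\]
The values at $-3$ are $-3,-1,2,7,14$. At this level, (\ref{key}) therefore fails for every prime $n\ge5$ other than $7$.

Let $\alpha=1$. Modulo $19$, the index $\ind r=4+16\beta-15\gamma$ is $13$ or $7$, so $3\mid\beta$. Working modulo $16$ gives $\beta\equiv3\pmod4$. Modulo $37$, the index $\ind r=8+23\beta-14\gamma$ is one of $33,17,35,25,29$. It is $3$ modulo $4$, hence equal to $35$, and so $3\mid\gamma$. Thus $E_3(r)$ arises from a newform of level $405$ with $c_5=1$. For such a form, $c_2$ is an integer with $|c_2|\le2$, or a root of $X^2+2X-2$ or $X^3-X^2-5X+3$. These polynomials take the values $1$ and $-18$ at $-3$, so (\ref{key}) fails.

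\subsubsection{Cases I and V with $n=7$}
Put $e=\alpha+\beta$ in I and $e=\alpha$ in V, so that $u^6\equiv1-7e\pmod{49}$. Since $(u-v)^6\equiv1\pmod{49}$, we obtain $e\equiv v/(7u)\pmod7$. If $\gamma>1$, then $7\mid e$. If $\gamma=1$, then $e$ is a quadratic residue modulo $7$ in I, and a nonresidue in V. Also, taking indices modulo $29$ in $(r-1)v=z^7$ gives
\begin{equation}\label{29}
(\ind u,\ \ind v)\equiv\big(\ind r-\ind(r-1),\ -\ind(r-1)\big)\pmod7.
\end{equation}

In V, we have $\gamma=1$ because $7\nmid\alpha$. Since $4\mid\alpha$, the index $\ind r=5\alpha-22\beta-26$ is $2$ modulo $4$. This leaves $r\equiv5$ or $6\pmod{29}$. By (\ref{29}), $(5\alpha,\beta+5)\equiv(6,5)$ or $(5,6)\pmod7$. The first gives $7\mid\beta$. The second gives $\alpha\equiv1$, a quadratic residue. Both are impossible.

In I, (\ref{29}) gives
\[
(5\alpha+\beta,\ 5\gamma)\equiv(2,5),\ (3,3),\ (4,0)\ \text{or}\ (5,3)\pmod7,
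\]
and the third is excluded since $7\nmid\gamma$. Modulo $43$, both $v$ and the nonzero seventh powers lie in the group $\{\pm1,\pm6,\pm7\}$. Hence $r=1+z^7/v\in\{1,2,7,-5,8,-6\}$. Taking indices, we get
\[
\alpha+4\beta\equiv0,\ 4\ \text{or}\ 6\pmod7.
\]
If $\gamma>1$, then $\beta\equiv-\alpha$, so $5\alpha+\beta\equiv\alpha+4\beta$ and the two conditions are incompatible. So $\gamma=1$ and $5\alpha+\beta\equiv2$. This leaves $(\alpha,\beta)\equiv(3,1),(5,5),(6,0)$, and $\alpha+\beta$ is a quadratic residue only for the first. Thus $u=-135X^7$ and $135X^7-128Z^7=7$, with $X,Z$ positive integers. By Lemma \ref{pade}, $(u,v)=(-135,-7)$.

\subsection{The case $n=5$}
Suppose that $3$ and $5$ divide different members of the triple $u,v,u-v$. We claim that $\beta=1$. Otherwise the two members prime to $5$ agree up to sign modulo $25$. Raise this congruence to the fourth power. As $7^4\equiv1\pmod{25}$, we get $3^{4\alpha}\equiv1\pmod{25}$, so $5\mid\alpha$, which is excluded.

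This disposes of V. It also gives $\beta=1$ in II, III and IV, and $v=1$ in IX and X. In the remaining cases among I--VIII we have $z^5\equiv\pm1\pmod{11}$, so
\begin{equation}\label{11}
(u,v)\equiv\pm\Big(\frac r{r-1},\ \frac1{r-1}\Big)\pmod{11}.
\end{equation}

\subsubsection{Cases III, IV and VIII}
Lemma \ref{skolem}(i) gives $\alpha\le4$. In IV, this leaves only $(-27,5)$. In III, (\ref{11}) reads $u\equiv\pm3$, so $\alpha=1$. In VIII it reads $u\equiv\pm4$ or $\pm5$, so $\alpha=4$. In both, $v\equiv1\pmod3$, which fixes $z$ modulo $3$. By the same lemma, $(-3,-35)$ and $(81,49)$ are the only solutions.

\subsubsection{Case VII}
Here (\ref{11}) reads $v\equiv\pm3$ or $\pm7$, so $\gamma\equiv\pm1\pmod5$. Lemma \ref{skolem}(ii) gives $(25,-7)$.

\subsubsection{Cases I and VI}
Proposition \ref{nn3} gives $\alpha\le3$, and $\alpha=3$ is excluded at level $245$, as in \S\ref{ss:245}. So $\alpha=1$, and $\gamma\le4$ by Lemma \ref{skolem}(iii).

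In I, (\ref{11}) reads $v\equiv\pm1,\pm2$ or $\pm5$. Hence $\gamma=3$, and the lemma gives $(-375,-343)$. In VI it reads $v\equiv\pm3$, so $\gamma=4$. But $3\cdot5^\beta+7^4$ is $17$, $27$ or $29$ modulo $31$, whereas the fifth powers are $0,\pm1,\pm5,\pm6$.

\subsubsection{Cases II, IX and X}
The indices of $3,5,7$, reduced modulo $5$, are $3,4,2$ for the prime $11$ and $1,0,3$ for the prime $31$.

In II, $u=5r$ and $u-5$ is a fifth power. This leaves only $u\equiv6$, both modulo $11$ and modulo $31$. Hence $3\alpha+2\gamma\equiv4$ and $\alpha+3\gamma\equiv0\pmod5$, so $(\alpha,\gamma)\equiv(1,3)$. Thus $u=1029X^5$ and $1029X^5-1024(z/4)^5=5$. Lemma \ref{pade} gives $(1029,5)$.

In IX, the residues $u\equiv1,5,25\pmod{31}$ would make $5$ divide $\alpha$. The residues $4$ and $8$ give $(\alpha,\gamma)\equiv(3,2)$ and $(2,1)\pmod5$. For the prime $11$, we have
\[
(\ind u,\ \ind(u-1))\equiv(4,2)\ \text{or}\ (1,3)\pmod5.
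\]
If $5\mid u-1$, then $\beta=1$, and this pair is $(3\alpha,4+2\gamma)\equiv(4,3)$ or $(1,1)$, a contradiction. So $5\mid u$, and the pair is $(3\alpha+4\beta,2\gamma)$. This forces $(\alpha,\beta,\gamma)\equiv(2,2,1)$. Thus $u=225X^5$ and $225X^5-224Z^5=1$. After multiplying by $5$, Lemma \ref{pade} gives $(225,1)$.

In X, we have $u=7^\gamma$ with $5\mid u-1$ and $5\nmid\gamma$, so $\beta=2$. Now $u-1\equiv\pm3^{\alpha+1}\pmod{11}$. If $u\equiv4$, then $5\mid\alpha$, which is excluded. So $u\equiv3$, whence $\alpha\equiv1$ and $\gamma\equiv4\pmod5$. Thus $u=2401X^5$ and $2401X^5-2400Z^5=1$. After multiplying by $5$, Lemma \ref{pade} gives $(2401,1)$.

This proves Theorem \ref{prime}, and with it Theorem \ref{main}.

\end{document}
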